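# TOP QUARK PRODUCTION WITHOUT THE LANDAU POLE: AN OPTIMAL RESUMMATION IN THE PHYSICAL REGION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A method is given for resumming soft-gluon contributions to the total $t\bar t$ cross section at any logarithmic order. It uses an integrable kernel supported in the physical region, and its series in $\alpha_s$ converges. For analytic parton luminosities it differs from the minimal prescription by less than any power of $\Lambda/m$. This remains true when the threshold region is removed by a cutoff of the Berger–Contopanagos type. We also prove that the method is asymptotically optimal. Among all physical-region prescriptions that amplify input errors by at most $A$, the smallest error is $\exp[-(1+o(1))\sqrt{\pi\varphi N_L\ln(1/\tau)\ln A}\,]$, for $\ln N_L\ll\ln A\ll N_L$. Here $N_L\simeq m/\Lambda$ is the Landau moment, $\tau=4m^2/S$, and $\varphi$ is the analyticity angle of the luminosity.

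## 1. Introduction

Three decades after the discovery of the top quark, its pair production cross section is known at next-to-next-to-leading order [1], with soft gluons resummed to next-to-next-to-leading logarithmic (NNLL) accuracy [2]. The all-orders part of this prediction still needs a rule for treating the Landau pole. This paper asks how accurate such a rule can be if it respects the kinematic limits of the process.

Berger and Contopanagos [3] resummed the leading logarithms in the $q\bar q$ and $gg$ channels. They replaced the arbitrary infrared cutoff of earlier work by a calculable boundary of the perturbative region. Their formula stays in the physical region, but its ambiguity is only power suppressed. Later prescriptions, reviewed in Sec. 2, either leave the physical region, keep a power ambiguity, or alter the subleading logarithms.

In Sec. 3 we construct a prescription that stays in the physical region and reproduces the resummed series with no power ambiguity. In Sec. 4 we show that no prescription with the same stability is asymptotically more accurate.

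We treat only the prescription dependence of the resummed series. Genuine power corrections of QCD [4] and missing higher orders are separate matters.

## 2. Gluon Radiation and the Landau Pole

Let $m$ be the top mass and $\sqrt S$ the collider energy. Set $\tau=4m^2/S$ and $T=\ln(1/\tau)$. Each parton channel and color state contributes a term [2]

$$
\frac{\sigma}{\tau}=\int\frac{dN}{2\pi i}\,e^{NT}\Delta_N\,\tilde\ell(N),\qquad 
\tilde\ell(N)=\int_0^\infty ds\,e^{-Ns}\ell(s). \tag{1}
$$

The factor $\Delta_N$ resums soft radiation. The function $e^{-s}\ell(s)$ is the cross section without that factor, evaluated at $\tau=e^{-s}$. It contains the parton densities and the Born, Coulomb and hard factors, and we call $\ell$ the luminosity for short. The physical region $x_1x_2\ge\tau$ corresponds to $0<s\le T$.

Write $\alpha=\alpha_s(m)$, $b_0=(33-2n_f)/12\pi$, and

$$L=\frac1{2b_0\alpha},\qquad \Lambda=me^{-L},\qquad x=L-\ln N .$$

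Up to a constant and a term $O(\alpha)\ln N$, the exponent has the standard form [5]

$$\ln\Delta_N=\int_x^L d\xi\,\big[4(\xi-x)A_c(\alpha_\xi)+D_c(\alpha_\xi)\big].$$

Here $A_c=C_i\alpha/\pi+\dots$, with $C_i=C_F$ or $C_A$, and $D_c=O(\alpha)$. The running coupling is $\alpha_\xi=1/(2b_0\xi)$, plus higher powers of $1/\xi$ multiplied by polynomials in $\ln(\xi/L)$. Integrating term by term gives, at any fixed logarithmic order,

$$
\ln\Delta_N=\gamma\,x\ln\frac xL+\gamma_1\ln N+\sum_{j=0}^{j_{\max}}x^{-j}P_j\!\Big(\ln\frac xL\Big),\qquad \gamma=\frac{2C_i}{\pi b_0}. \tag{2}
$$

We have $\gamma_1=\gamma+O(\alpha)$. The $P_j$ are real polynomials of fixed degree, with coefficients polynomial in $\alpha$. The Landau singularity is at $x=0$. At fixed $N$, Eq. (2) is analytic in $\alpha$ for $|2b_0\alpha\ln N|<1$.

Throughout, $\tau$ and the logarithmic order are fixed, $\alpha$ is small, and $0<\delta<1/2$ is a fixed tolerance. The letter $B$ denotes constants independent of $\alpha$, of the luminosity, and of the parameters $t_0,\kappa,R$ introduced below.

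Let $l=\ln N$, with $|N|\ge1$, $|\arg N|\le\pi$ and $|x|\ge\delta$. We allow $x$ to be continued through the cut as far as $|\arg x|\le2\pi$. Then, for some $p$,

$$
|\Delta_N|\le Be^{B|l|^2/L}\ \ (|l|\le L/2),\qquad 
|\Delta_N|\le B|N|^p,\qquad 
|\Delta_N|\le B|N|^{-2}\ \ (|N|\ge e^{pL}). \tag{3}
$$

The first bound follows by expanding Eq. (2) in $l/L$, and it implies the second for $|l|\le L/2$. For $|l|>L/2$ one has ${\rm Re}[x\ln(x/L)]\le L/e+2\pi^2$, while the $P_j$ terms grow only as a power of $\ln|l|$. This gives the second bound. For ${\rm Re}\,l\ge pL$ one has ${\rm Re}[x\ln(x/L)]\le-\frac12\ln(p-1)\,{\rm Re}\,l+2\pi^2$, which gives the third when $p$ is large.

We make one assumption about the luminosity. For some $N_0\ge1$ and $0<\varphi<\pi/2$,

$$
f(s)=e^{-N_0s}\ell(s)\ \text{ is analytic in }|\arg s|<\varphi,\qquad \|f\|=\sup_{|\arg s|<\varphi}|f|<\infty. \tag{4}
$$

This holds whenever $\tilde\ell$ is analytic to the right of, and absolutely integrable along, the contour $N_0+re^{\pm i(\pi/2+\varphi)}$. Indeed, $|e^{(N-N_0)s}|\le1$ on that contour for every $s$ in the sector. Mellin-space calculations with a tilted contour rely on the same property.

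Put $C(N)=\Delta_{N+N_0}$. Its Landau cut starts at $N_L=e^L-N_0$. The minimal prescription (MP) of Catani, Mangano, Nason and Trentadue [6] passes to the left of this cut. It gives $\sigma=\tau^{1-N_0}\mathcal M[f]$, where

$$
\mathcal M[f]=\int\frac{dN}{2\pi i}e^{NT}C(N)\tilde f(N)=\int_0^\infty ds\,c(T-s)f(s). \tag{5}
$$

The kernel $c(t)$ is the inverse Laplace transform of $C$, and $t=\ln(1/z)$. Taking the contour at ${\rm Re}\,N=1$ or at ${\rm Re}\,N=(1-\delta)N_L$, Eq. (3) gives

$$
|c(t)|\le Pe^{t}\ \ (t\ge0),\qquad |c(t)|\le Pe^{-(1-\delta)N_L|t|}\ \ (t\le0),\qquad \ln P=O(L). \tag{6}
$$

The earlier prescriptions compare as follows.

* **Cutoffs.** Laenen, Smith and van Neerven [7] introduced a free infrared cutoff. Reference [3], based on principal-value resummation [8], fixes it by requiring the slope of the exponent to stay below one. Reference [6] found that momentum-space formulas of this type have ambiguities that are small powers of $\Lambda/m$, about $0.16$ for $gg$ in the double-logarithmic approximation.
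* **Minimal prescription.** The MP differs from the optimally truncated series by $e^{-H(1-\tau)Q/\Lambda}$, with $Q$ the hard scale and $H>0$ slowly varying [6]. We therefore use it as the reference value of the series. Its kernel does not vanish for $z>1$, so it needs the luminosity outside the physical region.
* **Borel prescription.** This restores physical support by adding a higher-twist term [9]. The twist can be raised, at the price of an increasingly singular plus distribution.
* **Fixed soft scale.** Effective-theory calculations [10] avoid the pole with an $N$-independent soft scale. This changes the series at subleading logarithmic order.

The MP and the Borel prescription remain the standard alternatives [11]. The closest practical precedent for our method is the Chebyshev expansion of the luminosity by Bonvini, Forte and Ridolfi [12].

## 3. Resummation in the Physical Region

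The idea is to reconstruct the luminosity near threshold from its values in the allowed region, and then to truncate the Mellin contour. The reconstruction uses a Gaussian-damped sinc kernel, a standard tool of approximation theory [13].

Choose a threshold cutoff $t_0\ge0$. Set $T_0=T-t_0$ and $\nu=\pi/2\varphi$, and define $y$ by

$$\cosh y=(T_0/s)^\nu . \tag{7}$$

Analytic functions on the sector (4) become even analytic functions on the strip $|{\rm Im}\,y|<\pi/2$. Real $y$ corresponds to $0<s\le T_0$, that is, to $\tau<z\le e^{-t_0}$. We use the same symbol for a function of $s$ and of $y$. For $\kappa\ge2$ define

$$
\Pi f(y)=\int_{-\infty}^\infty dy'\,k(y-y')f(y'),\qquad k(y)=\frac{\sin\kappa y}{\pi y}\,e^{-y^2}. \tag{8}
$$

Since $|\sin\kappa y/y|\le e^{\kappa|{\rm Im}\,y|}\min(\kappa,1/|y|)$, we have throughout the strip

$$
|\Pi f(y)|\le B\ln\kappa\;e^{\kappa|{\rm Im}\,y|}\sup_{y'\ \rm real}|f(y')| . \tag{9}
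$$

If $f$ is analytic and bounded by $D$ in $|{\rm Im}\,y|<d\le\pi/2$, then in that region

$$
|f(y)-\Pi f(y)|\le BD\ln\kappa\;e^{-\kappa(d-|{\rm Im}\,y|)} . \tag{10}
$$

To prove Eq. (10), move the $y'$ contour to ${\rm Im}\,y'=-d$ and split the sine into two exponentials. Move the term $e^{i\kappa(y'-y)}$ up to ${\rm Im}\,y'=d$. Its pole contributes $f(y)$. The two remaining line integrals obey Eq. (10) provided $d-|{\rm Im}\,y|\ge1/\kappa$. Otherwise, shift the original contour to pass through $y$, which gives $|\Pi f(y)|\le BD\ln\kappa$ and hence Eq. (10) again.

Next let $\Gamma$ be the contour $N=1+re^{\pm i\vartheta}$, with $\vartheta=(\pi+\varphi)/2$. Rotating the $s$ integration within the sector gives $|\tilde f(N)|\le\|f\|/(|N|\sin\frac\varphi2)$ for $|\arg N|<\vartheta$. By Eq. (3), the MP contour may therefore be tilted onto $\Gamma$. Let $\mathcal M_R$ be the integral over the part $\Gamma_R$ on which $|N|\le R$. The factor $e^{NT}$ decays exponentially along $\Gamma$, so

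$$
|\mathcal M[f]-\mathcal M_R[f]|\le Be^{-c_1R}\|f\|,\qquad c_1=\tfrac12T\sin\tfrac\varphi2 . \tag{11}
$$

The new prescription replaces $\mathcal M[f]$ by

$$
\boxed{\ \mathcal M_R[\Pi f]=\int_0^\infty dy\,K(y)f(s(y)),\qquad K(y)=\mathcal M_R\big[k(\,\cdot-y)+k(\,\cdot+y)\big].\ } \tag{12}
$$

The kernel $K$ is real and independent of the parton densities. It samples $f$ only for $z\le e^{-t_0}$, and $C$ only for $|N|\le R$.

**Result I.** *For each $\delta$ there is an $\epsilon>0$ such that the following holds for $\alpha\le\epsilon$, $t_0\le\epsilon$, $2\le\kappa\le\epsilon R$ and $R\le(1-\delta)N_L$. Let $\Omega$ be one plus the maximum of $|C|$ over the part of $|N|\le R$ on or to the right of $\Gamma$. Put*

$$
h=(1+\delta)\Big[\kappa\sqrt{\frac{2\nu t_0}{T}}+\frac{\nu\kappa^2}{2TR}\Big],\qquad \bar A=B\,\Omega\,e^h\ln^2R .
$$

*Then*

$$
\int_0^\infty|K|\,dy\le\bar A,\qquad \big|\mathcal M_R[\Pi f]-\mathcal M[f]\big|\le\bar A\,e^{-\pi\kappa/2}\|f\| . \tag{13}
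$$

*At fixed $t_0,\kappa,R$, the expansion of $K$ in powers of $\alpha_s$ converges at $\alpha_s=\alpha$.*

*Proof.* On $\Gamma_R$ we have $|\ln(N+N_0)|^2\le(L-\delta/2)^2+\pi^2<L^2$. The expansion of $C$ thus converges uniformly on $\Gamma_R$, which proves the last statement.

For Eq. (13), we first show that any $F$ analytic in the sector satisfies

$$
|F|\le De^{\kappa|{\rm Im}\,y|}\quad\Longrightarrow\quad|\mathcal M_R[F]|\le BD\,\Omega\,e^h\ln R . \tag{14}
$$

Equation (7) gives $y^2=2\nu(T_0-s)T_0^{-1}[1+O(s-T_0)]$. Hence, for sufficiently small fixed $d$ and $\epsilon$,

$$
|y|\le(1+\tfrac\delta4)\sqrt{2\nu/T}\,\big(\sqrt{t_0}+\sqrt{|u|}\big)\qquad\text{for }s=T+u,\ |u|\le d . \tag{15}
$$

Split

$$e^{NT}\tilde F(N)=\int_0^Tds\,e^{N(T-s)}F(s)+\int_0^\infty du\,e^{-Nu}F(T+u).$$

In the first integral $|F|\le De^h$, so on $\Gamma$ it is at most $BDe^h/|N|$. Its contribution obeys Eq. (14).

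For the second integral, deform $\Gamma_R$ into the arc $N=Re^{i\chi}$ that crosses the positive axis. No singularity is met, because $R<N_L$. Let $u$ run straight from $0$ to $de^{-i\chi}$, and then to infinity in the direction $e^{-i\chi\varphi/\vartheta}$. This path keeps $s$ in the sector.

On the first segment $Nu=R|u|$. Use Eq. (15), and complete the square against $(1-\delta/4)R|u|$. This segment then contributes at most $4De^h/(\delta R)$. The remaining ray contributes at most $De^{\pi\kappa/2-Rd}/(R\sin\frac\varphi2)$, which is below $BD/R$ if $\epsilon\le2d/\pi$. The arc has length less than $2\pi R$, so Eq. (14) follows.

Apply Eq. (14) to $F=\Pi f$, using Eq. (9) with $f={\rm sign}\,K$. This gives the first bound in Eq. (13). Apply it next to $F=f-\Pi f$, using Eq. (10) with $d=\pi/2$. Adding Eq. (11), and taking $\epsilon\le2c_1/\pi$, gives the second. ∎

The error estimate uses only the analyticity and polynomial growth of $C$. It therefore applies also to each fixed-order coefficient of $C$, so all threshold logarithms are reproduced with the same exponential accuracy.

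Two choices of parameters are of special interest.

**(a) Scales close to the top mass.** Take $\kappa=L^2$, $R=L^4$ and $t_0=L^{-4}$. Then $h=O(1)$, and $\Omega=O(1)$ by Eq. (3). Thus

$$
\int|K|\,dy=O(\ln^2L),\qquad \text{error}=O\big(e^{-\pi L^2/2}\ln^2L\big)\,\|f\| . \tag{16}
$$

Since $\Lambda/m=e^{-L}$, the error is smaller than every power of $\Lambda/m$. No soft scale below about $m/L^4$ enters the calculation.

**(b) The Berger–Contopanagos boundary.** At leading-logarithmic order the slope of Eq. (2) is $-\gamma\ln(1-\ln N/L)$. The criterion of Ref. [3] requires it to be below one at $N=1/(1-z)$. This gives

$$1-z>t_0=(\Lambda/m)^{\zeta},\qquad\zeta=1-e^{-1/\gamma}.$$

Keep this cutoff, and take $R=1/t_0$ and $\kappa=\sqrt R$. Then $h=O(1)$ and $\Omega\le BR^p$, so

$$
\text{error}\le\exp\Big[-\Big(\frac\pi2-o(1)\Big)\Big(\frac m\Lambda\Big)^{\zeta/2}\Big]\,\|f\| . \tag{17}
$$

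The perturbative region of Ref. [3] therefore suffices to evaluate the resummed series beyond all powers of $\Lambda/m$.

## 4. The Limit on Accuracy

Call a rule $\mathcal P$, linear or not, a *physical prescription* if $\mathcal P[f]$ depends only on the values of $f$ on $(0,T]$. Its *amplification* is the least $A$ such that

$$|\mathcal P[f]-\mathcal P[g]|\le A\sup_{(0,T]}|f-g| .$$

This measures the sensitivity to errors in the input, such as interpolation errors of a parton grid. Its *error* is

$$\mathcal E=\sup_{\|f\|\le1}|\mathcal P[f]-\mathcal M[f]| .$$

Let $\mathcal E_*(A)$ be the infimum of $\mathcal E$ over physical prescriptions with amplification at most $A$.

**Result II.** *Put $a=\ln A$, and let $\alpha\to0$ with $a/L\to\infty$ and $a/N_L\to0$. Then, at every logarithmic order and in every channel,*

$$
\boxed{\ \ln\frac1{\mathcal E_*(A)}=(1+o(1))\sqrt{\pi\varphi\,T\,N_L\ln A}\,.\ } \tag{18}
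$$

*Equation (12) attains this accuracy.*

Trade-offs between accuracy and stability are familiar in approximation and analytic continuation [14]. Here the answer is set by the tail of the MP kernel. That tail oscillates, and from NNLL on it comes from an essential singularity. The main task is to show that it cannot cancel.

*Proof that Eq. (18) is attained.* Take $t_0=0$ and $R=(1-\delta)N_L$, and fix $\kappa$ by $h=(1-\delta)a$. Since $\ln\Omega=O(L)=o(a)$, we have $\bar A\le A$. Also

$$\frac{\pi\kappa}2=(1+O(\delta))\sqrt{\pi\varphi TN_La},$$

so $a=o(\kappa)$ and $\kappa=o(R)$. Equation (13) gives the claim as $\delta\to0$.

*Proof that Eq. (18) cannot be improved.* Suppose that, for some $\eta>0$ and along some sequence, a physical prescription has $\mathcal E\le e^{-\pi\kappa/2}$, where

$$
\kappa=2\lambda v\sqrt{N_La},\qquad \lambda=(1+\eta)^2,\qquad v=\sqrt{T/2\nu}.
$$

Its exponent is $\lambda$ times that in Eq. (18). Note that $L\ll a\ll\kappa\ll N_L$. We use Eqs. (7) and (8) with $t_0=0$.

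Define the unphysical part of the MP by

$$\Phi[f]=\int_0^\infty du\,c(-u)f(T+u).$$

Comparing $\mathcal P[f/\|f\|]$ with $\mathcal P[0]$, and bounding the physical part of Eq. (5) by Eq. (6), gives

$$
|\Phi[f]|\le(A+Pe^T)\sup_{(0,T]}|f|+2\mathcal E\|f\| . \tag{19}
$$

*Step 1: test luminosities.* Let $g_q(s)=\cos(q\sqrt{T-s})$ and $G(q)=\Phi[g_q]$. We show that

$$
|G(q)|\le e^{a+o(a)}\qquad\text{for }0\le q\le q_1=\frac{\kappa}{(1+\eta)v}. \tag{20}
$$

By Eqs. (9) and (19), $|\Phi[\Pi g_q]|\le e^{a+o(a)}$. It remains to bound $\Phi[g_q-\Pi g_q]$.

The function $r(y)=\sqrt{T-s(y)}$ is odd and analytic in the strip. For real $y$, put $\varrho=s/T\in(0,1]$. Bernoulli's inequality gives

$$
r'^2=\frac{T\varrho^2(1-\varrho^{2\nu})}{4\nu^2(1-\varrho)}\le v^2 .
$$

Since $r''$ is bounded for $|{\rm Im}\,y|\le1$, we have $|{\rm Im}\,r|\le vd(1+Bd)$ for $|{\rm Im}\,y|<d$. For a small fixed $d$ it follows that $|g_q|\le e^{(1-\eta')\kappa d}$ in this narrower strip, with some $0<\eta'<1$.

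The point $s=T+u$ corresponds to $y=i\theta$, with $u\ge(T/\nu)\ln\sec\theta\ge v^2\theta^2$. Use Eq. (10) for $\theta<d$. For $\theta\ge d$, use Eq. (9) and $|g_q|\le e^{q\sqrt u}$. In both cases

$$
|g_q-\Pi g_q|\le B\ln\kappa\,\exp\big(2\kappa\sqrt u/v-\eta'\kappa d\big).
$$

Equation (6) now gives

$$|\Phi[g_q-\Pi g_q]|\le\exp\big[O(L)+O(\kappa^2/N_L)-\eta'\kappa d\big].$$

This tends to zero, because $\kappa^2/N_L=O(a)$. Equation (20) follows.

*Step 2: Eq. (20) forces a small discontinuity across the Landau cut.* Consider

$$
C_+(N)=\int_0^\infty du\,c(-u)e^{Nu}=C(N)-\int_0^\infty dt\,c(t)e^{-Nt}.
$$

For ${\rm Re}\,N\ge2$ the last integral is analytic, bounded by $P$, and real on the real axis. Thus $C_+$ continues wherever $C$ does and has the same discontinuity.

Put $w=N_L/N-1$ and $\beta=q^2/4N_L$. The cut lies at negative $w$, and $q=q_1$ corresponds to $\beta=\lambda a$. Equation (6) gives $|G(q)|\le e^{(1+\delta)\beta+o(a)}$ for all $q\ge0$. A Gaussian integral then gives, for ${\rm Re}\,w>\delta$,

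$$
C_+(N)=\frac1{\sqrt{\pi N}}\int_0^\infty dq\,e^{-\beta(1+w)}G(q). \tag{21}
$$

Let $J(w)$ be this integral restricted to $q\le q_1$. It is analytic for $|w|\le\frac12$ and real for real $w$. Set $Y=C_+-J$ on the domain

$$\mathcal D_\delta=\{\delta<|w|<\tfrac12,\ -\tfrac\pi2<\arg w<\tfrac{3\pi}2\}.$$

Points with $\arg w>\pi$ are reached by continuing through the cut. All of them have ${\rm Re}\,w<0$.

Write $w_-=\max(0,-{\rm Re}\,w)$. Three estimates hold uniformly on the closure of $\mathcal D_\delta$:

* Equation (3) gives $|C_+|\le e^{o(a)}$.
* The general bound on $G$ for $\beta\le a$, and Eq. (20) for $a\le\beta\le\lambda a$, give $|J|\le e^{a(\delta+w_-)+o(a)}$.
* For ${\rm Re}\,w\ge2\delta$, the tail of Eq. (21) gives $|Y|\le e^{-\lambda a({\rm Re}\,w-\delta)+o(a)}$.

The subharmonic function $V=a^{-1}\ln|Y|+\lambda\,{\rm Re}\,w$ therefore obeys

$$V\le3\lambda\delta-(\lambda-1)w_-+o(1).$$

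On the boundary arc $|w|=\frac12$, $|\arg w-\pi|\le\pi/3$, we have $w_-\ge\frac14$. Let $\omega_\delta$ be the harmonic measure of this arc in $\mathcal D_\delta$. The maximum principle gives, at $w=-\rho$,

$$
a^{-1}\ln|Y(-\rho)|\le\lambda\rho-\tfrac14(\lambda-1)\,\omega_\delta(-\rho)+3\lambda\delta+o(1). \tag{22}
$$

As $\delta\to0$, $\omega_\delta$ increases locally uniformly to $\omega_0$. The map $w\mapsto\sqrt{iw}$ takes $\mathcal D_0$ to a half-disc, so $\omega_0(-\rho)\ge c_2\sqrt\rho$ for small $\rho$, with $c_2>0$.

The square root dominates the linear term in Eq. (22). Choose $\rho_0$ small, and then $\delta$ small. The right side of Eq. (22) is then below some $-c_0<0$ for all $\rho_0/2\le\rho\le\rho_0$. Since $J$ is real there,

$$
|{\rm Im}\,C|=|{\rm Im}\,Y|\le e^{-c_0a}\qquad\text{on this part of the cut.} \tag{23}
$$

*Step 3: the discontinuity is not small.* On this part of the cut $x=-\xi$, and $\xi$ covers a fixed interval $I\subset(0,\infty)$. Equation (2) gives ${\rm Re}\ln C=\gamma L+o(L)$, so $|C|\ge1$. It also gives

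$$
{\rm Im}\ln C=\pm\pi\gamma\,\xi+\sum_{j,n\ge0}c_{jn}(\alpha)\,\xi^{-j}\ln^n\xi ,
$$

with a fixed finite range of $j$ and $n$.

The functions in the sum span a finite-dimensional space that contains the constants but not $\xi$. The distance of $\xi$ from this space, in the supremum norm on $I$, is positive. Hence the phase of $C$ varies over $I$ by at least a positive constant, whatever the $c_{jn}$ are. By continuity, $|{\rm Im}\,C|$ exceeds an $\alpha$-independent positive constant somewhere on $I$. This contradicts Eq. (23). ∎

Equation (18) is unchanged if the amplification is defined with the norm $\max_{j\le n}\sup_{(0,T]}|(s\partial_s)^jf|$, for any fixed $n$. It thus also covers plus distributions of fixed order. To see this, apply Cauchy's estimate on discs of radius $\kappa^{-2}$ in $\ln s$, on which $|{\rm Im}\,y|\le B/\kappa$. This multiplies the bound on $\Pi g_q$ in Step 1 by $B\kappa^{2n}=e^{o(a)}$, and nothing else changes.

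Two consequences follow. If $A$ is a sufficiently large fixed power of $m/\Lambda$, the best error has $\ln(1/\mathcal E_*)$ of order $\sqrt{N_L\ln N_L}$. And an error $e^{-cN_L}$, the size of the intrinsic ambiguity found in Ref. [6], requires $A\ge e^{c'N_L}$ for some $c'>0$. The optimally truncated series, for example, is a physical prescription of that accuracy, so it cannot be stable in any of these norms.

## 5. Tevatron and LHC Kinematics

For $m=175$ GeV, $\alpha=0.108$ and $n_f=5$, we have $L\simeq7.6$ and $N_L\simeq2\times10^3$. The color factors give $\gamma=32/23$ for $q\bar q$ and $\gamma=72/23$ for $gg$. The cutoff exponents in Eq. (17) are then $\zeta\simeq0.51$ and $0.27$, corresponding to $t_0\simeq0.02$ and $0.13$. These are close to the boundaries $1-z\simeq0.014$ and $0.10$ implied by Ref. [3].

At $\sqrt S=1.8$ TeV, $T\simeq3.3$, and at $13.6$ TeV, $T\simeq7.3$. For $\varphi=\pi/4$, the coefficient of $\sqrt{\ln A}$ in Eq. (18) is about $130$ and $190$, respectively.

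These numbers are exponents in asymptotic formulas and should not be read as error bars. We have not evaluated the constants $B$, and we give no new numerical value of the cross section.

## 6. Summary and Discussion

We have constructed a resummation of the $t\bar t$ cross section, valid at every logarithmic order, that uses only physical momentum fractions and never reaches the Landau pole. Its kernel is integrable and its perturbation series converges. It departs from the minimal prescription by less than any power of $\Lambda/m$. It thus combines the physical support of the cutoff and Borel methods with the freedom from spurious power terms of the MP. Equation (18) gives the best accuracy that any physical prescription can have at a given stability, including the constant in the exponent.

The results rest on the analyticity assumption (4). The kernel depends on $\tau$ and is not a probability density. The method does not reduce the uncertainty from subleading terms, which dominates the differences between prescriptions in present phenomenology [12].

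Only Eqs. (2) and (4) were used. The same results therefore hold for Drell–Yan and Higgs production, whose soft factors also have the form (2).

## References

1. M. Czakon, P. Fiedler and A. Mitov, arXiv:1303.6254.
2. M. Cacciari, M. Czakon, M. Mangano, A. Mitov and P. Nason, arXiv:1111.5869.
3. E. L. Berger and H. Contopanagos, hep-ph/9512212; hep-ph/9603326.
4. M. Beneke and V. M. Braun, hep-ph/9506452; S. Makarov, K. Melnikov, P. Nason and M. A. Ozcelik, arXiv:2308.05526.
5. S. Catani, D. de Florian, M. Grazzini and P. Nason, hep-ph/0306211.
6. S. Catani, M. L. Mangano, P. Nason and L. Trentadue, hep-ph/9604351.
7. E. Laenen, J. Smith and W. L. van Neerven, Nucl. Phys. B369 (1992) 543.
8. H. Contopanagos and G. Sterman, Nucl. Phys. B419 (1994) 77.
9. S. Forte, G. Ridolfi, J. Rojo and M. Ubiali, hep-ph/0601048; R. Abbate, S. Forte and G. Ridolfi, arXiv:0707.2452.
10. T. Becher, M. Neubert and G. Xu, arXiv:0710.0680; M. Beneke, P. Falgari, S. Klein and C. Schwinn, arXiv:1109.1536.
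11. L. Buonocore, P. Nason, L. Rottoli and P. Torrielli, arXiv:2603.06091.
12. M. Bonvini, S. Forte and G. Ridolfi, arXiv:1009.5691.
13. G. Schmeisser and F. Stenger, Sampl. Theory Signal Image Process. 6 (2007) 199.
14. R. B. Platte, L. N. Trefethen and A. B. J. Kuijlaars, SIAM Rev. 53 (2011) 308; L. Demanet and A. Townsend, arXiv:1605.09601; L. N. Trefethen, arXiv:1908.11097.
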